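\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Short Proofs that Relaxed Multiplication Fails in List Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Li [arXiv:2611.03151] and Gu and Xu [arXiv:2611.03236] recently showed that a $k$-choosable graph need not be $(km+1:m)$-choosable. We give short, self-contained proofs of the two principal theorems of Hu and Li. The first proof produces, for all $k\ge3$, $t\ge0$ and $m\ge7t+2$, a graph $G$ with $\chi(G)=\ch(G)=k$ that is not $(km+t:m)$-choosable. It uses only greedy coloring and two unweighted counts on eight vertices. The second produces, for all $b\ge1$, $m\ge2$ and $t\ge0$, an $(a:b)$-choosable graph that is not $(am+t:bm)$-choosable whenever $a\ge(32b+16\lfloor t/m\rfloor)^8$. Its only tool is Parseval's identity, and it replaces their superexponential bound on $a$ by a polynomial one.
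\end{abstract}

\smallskip
\noindent\textbf{Keywords:} choosability; multiple list coloring; strong fractional choice number

\section{Introduction}

We consider finite simple graphs. Suppose that each vertex $v$ of a graph $G$ has a list $L(v)$ of colors. An \emph{$(L:b)$-coloring} selects $b$ colors from each list so that adjacent vertices share no selected color. For $f:V(G)\to\mathbb N$, we call $G$ \emph{$(f:b)$-choosable} if such a coloring exists whenever $|L(v)|=f(v)$ for all $v$, or equivalently whenever $|L(v)|\ge f(v)$ for all $v$. A constant function is denoted by its value, and \emph{$f$-choosable} means $(f:1)$-choosable. We write $\ch(G)$ for the least $k$ for which $G$ is $k$-choosable, and $\chi(G)$ for the chromatic number.

A question of Erd\H{o}s, Rubin and Taylor~\cite{ERT} asks if $(a:b)$-choosability implies $(am:bm)$-choosability. It does for $(a,b)=(2,1)$, by a theorem of Tuza and Voigt~\cite{TV}. The first counterexample, with $(a,b,m)=(4,1,2)$, is due to Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS}. Jiang and Zhu~\cite{JZ} and Li and Zhu~\cite{LZ} considered a relaxed version.

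\begin{question}\cite{JZ,LZ}
Must a $k$-choosable graph be $(km+1:m)$-choosable for all $m\ge1$?
\end{question}

Hu and Li~\cite{HL} and, independently, Gu and Xu~\cite{GX} showed that the answer is no. Our first aim is a simpler proof of the following form of their result.

\begin{theorem}\label{thm:k}
For all integers $k\ge3$, $t\ge0$ and $m\ge7t+2$, some graph $G$ with $\chi(G)=\ch(G)=k$ is not $(km+t:m)$-choosable.
\end{theorem}

Hu and Li~\cite[Theorem~2]{HL} reach this conclusion for $m\ge2$ and $m>8t+\epsilon$, where $\epsilon\in\{0,1\}$ is the parity of $m$. These conditions imply $m\ge7t+2$, so Theorem~\ref{thm:k} contains their theorem. Their proof combines a result of Isaak~\cite{Isaak} on the triangular prism with a weighted count. The wider range is due to Gu and Xu, who use an eight-vertex gadget for $k=3$, and a wheel for $k\ge4$, where they need only $m\ge3t+2$.

Our gadget comes from the eight-vertex gadget of Gu and Xu by deleting two edges and shortening two lists, and our lists are adapted from theirs. We replace their analysis of individual lists by the observation that a certain edge has at least four colorings, of which at most three fail to extend. The smaller gadget also removes the need for weights: apart from the colors in one list, no color can be used twice. No earlier result is needed.

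The simplification is greater for the second theorem of Hu and Li, which allows any initial multiplicity. We prove it in a stronger form.

\begin{theorem}\label{thm:ab}
Let $b\ge1$, $m\ge2$ and $t\ge0$ be integers, and put $q=2b+\lfloor t/m\rfloor$. For every integer $a\ge(16q)^8$, some $(a:b)$-choosable graph is not $(am+t:bm)$-choosable.
\end{theorem}

The hypothesis in~\cite[Theorem~3]{HL} is $a\ge(6m\eta)^{\eta+3}$, where $\eta=4b+\lceil2(t+2b)/(m-1)\rceil$. Since $\eta\ge5$ and $\eta\ge2q$, that bound is at least $(24q)^8$, so Theorem~\ref{thm:ab} covers all of its cases.

We keep the outline of~\cite{HL}, in which a clique is joined to an intersection graph and colors are saved on nonadjacent pairs. However, we need neither Stahl's bound for multicolorings of Kneser graphs~\cite{Stahl} nor the Small Pot Lemma. Instead we represent colors by binary vectors and apply Parseval's identity. This device was used by Gu and Xu~\cite{GX} for $b=1$ and $m=2$, where they obtain the better bound $t=\Omega(\sqrt a)$. Their argument involves an $\ell_1$ estimate for Fourier coefficients, proved by counting parity patterns. We bound each coefficient separately, and then Parseval's identity alone suffices.

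The \emph{strong fractional choice number} $\ch_f^s(G)$ of Zhu~\cite{Zhu} is the infimum of the reals $r$ such that $G$ is $(a:b)$-choosable whenever $a/b\ge r$. As in~\cite{HL}, let $F(a,b)$ be its supremum over all $(a:b)$-choosable graphs.

\begin{corollary}
If $a\ge(32b)^8$, then $F(a,b)\ge\dfrac ab+\dfrac{a^{1/8}}{16b}-3$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ab} with $q=\lfloor a^{1/8}/16\rfloor$, $m=2$ and $t=2q-4b$. The resulting graph has $\ch_f^s(G)\ge(2a+t)/(2b)=a/b+q/b-2$.
\end{proof}

For fixed $b$, this improves the gap of order $\log a/\log\log a$ in~\cite[Theorem~8]{HL}; for $b=1$ the bound in~\cite{GX} is stronger. We do not reprove the bounds on $F(k,1)$ for small $k$ in~\cite[Theorem~7]{HL}.

Theorem~\ref{thm:k} is proved in Section~\ref{sec:k}, and Theorem~\ref{thm:ab} in Section~\ref{sec:ab}.

\section{Proof of Theorem~\ref{thm:k}}\label{sec:k}

We begin with a counterexample whose lists have two different sizes, and then make the sizes equal. Let $H$ consist of an edge $u_1u_2$, a path $v_1v_2v_3v_4$, and two further vertices $x,y$ with
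\[
 N(x)=\{u_1,u_2,v_1,v_2,v_4\},\qquad N(y)=\{u_1,u_2,v_1\};
\]
see Figure~\ref{fig:H}. Let $f=2$ on $x,y,v_3,v_4$ and $f=3$ on $u_1,u_2,v_1,v_2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
 two/.style={circle,draw,fill=white,inner sep=2pt},
 three/.style={circle,draw,fill=black,inner sep=2pt}]
\node[two,label=below:$x$] (x) at (0,0) {};
\node[two,label=above:$y$] (y) at (-3,2) {};
\node[three,label=below:$u_1$] (u1) at (-3,0) {};
\node[three,label=above right:$u_2$] (u2) at (-1.8,0.9) {};
\node[three,label=above:$v_1$] (v1) at (-0.7,2) {};
\node[three,label=above:$v_2$] (v2) at (0.7,2) {};
\node[two,label=above:$v_3$] (v3) at (2.4,2) {};
\node[two,label=below:$v_4$] (v4) at (2.4,0) {};
\draw (x)--(u1)--(y)--(v1)--(v2)--(v3)--(v4)--(x);
\draw (x)--(u2)--(y) (u1)--(u2) (v1)--(x)--(v2);
\end{tikzpicture}
\caption{The graph $H$, with $f=2$ on white vertices and $f=3$ on black vertices.}
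\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:good}
$H$ is $f$-choosable.
\end{lemma}

\begin{proof}
Let $|L(v)|=f(v)$ for all $v$. It suffices to color $H-\{u_1,u_2\}$ so that $x$ and $y$ together use at most one color of $L(u_1)$, since we can then color $u_2$ and finally $u_1$.

Suppose that some $c\in L(x)$ lies in $L(y)$ or outside $L(u_1)$. Give $c$ to $x$ and color $v_4,v_3,v_2,v_1,y$ greedily in this order, using $c$ on $y$ if $c\in L(y)$. This is allowed because $v_1$ is adjacent to $x$.

Otherwise $L(x)\subseteq L(u_1)\setminus L(y)$, so we can give $y$ a color outside $L(u_1)$. At least two colors remain at $v_1$. The edge $xv_2$ has at least four proper colorings $(\alpha,\beta)$, and at most two of them leave no color for $v_1$. At most one fails to extend to $v_4$ and $v_3$: failure requires $L(v_4)=\{\alpha,\gamma\}$ and $L(v_3)=\{\beta,\gamma\}$ for some $\gamma$, and as $\alpha\ne\beta$, these two lists determine $(\alpha,\beta)$. So some coloring of $xv_2$ extends to $v_1,v_3,v_4$.
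\end{proof}

\begin{lemma}\label{lem:bad}
If $t\ge0$ and $m\ge7t+2$, then $H$ is not $(mf+t:m)$-choosable.
\end{lemma}

\begin{proof}
Take disjoint sets $X,Y,Z$ of $2m+t$ colors each and a set $D$ of $m-4t-1$ further colors, making $7m-t-1$ colors in all. Choose $A\subseteq X$, $B\subseteq Y$ and $C\subseteq Z$, each of size $4t+1$, and put
\[
\begin{aligned}
 L(x)&=X,&\qquad L(v_1)&=X\cup D\cup B,\\
 L(y)&=Y,& L(v_2)&=X\cup D\cup C,\\
 L(v_3)&=Z,& L(v_4)&=A\cup(Z\setminus C),
\end{aligned}
\]
and $L(u_1)=L(u_2)=(X\setminus A)\cup(Y\setminus B)$. The first six lists have size $mf(v)+t$, and the last two have size $4m-6t-2\ge3m+t$.

Suppose that there is an $(L:m)$-coloring. A color outside $X$ is available only on one of the cliques $yv_1$, $yu_1u_2$, $v_1v_2$, $v_2v_3$, $v_3v_4$, so it is used at most once. A color of $X$ is available only at $x$ and on two cliques inside $N(x)$, namely $v_1v_2$ and either $v_4$ or $u_1u_2$. Thus only the $m+t$ colors of $X$ not used at $x$ can be repeated, and each of them is used at most twice. The eight vertices therefore receive at most $(7m-t-1)+(m+t)=8m-1$ colors, counted with repetition, a contradiction.
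\end{proof}

List sizes are equalized by a construction from~\cite{DHS}, which is also used in~\cite{GX,HL}. We add one vertex at a time.

\begin{lemma}\label{lem:equal}
Let $J$ be $(f:b)$-choosable but not $(mf+t:bm)$-choosable. If $f(v)\le a$ and $f(v)\equiv a\pmod b$ for all $v$, then some $(a:b)$-choosable graph is not $(am+t:bm)$-choosable.
\end{lemma}

\begin{proof}
We may assume that $U=\{v:f(v)<a\}$ is nonempty. Take lists $L$ of sizes $mf+t$ with no $(L:bm)$-coloring, and a set $T$ of $am+t$ new colors. Form $J'$ from disjoint copies $J_S$ of $J$, one for each $bm$-subset $S$ of $T$, and a vertex $z$ adjacent to all copies of $U$. Let $f'=f+b$ on the copies of $U$, and $f'=a$ elsewhere.

Coloring $z$ first shows that $J'$ is $(f':b)$-choosable. Now give $z$ the list $T$, and use $L$ on each $J_S$, with $S$ added to the lists on $U$. If $z$ receives $S$, then $J_S$ cannot be colored. So $J'$ is not $(mf'+t:bm)$-choosable. Thus $(J',f')$ satisfies the hypothesis with $\min f'=\min f+b$, and we repeat until all values equal $a$.
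\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
By Lemmas~\ref{lem:good} and~\ref{lem:bad}, Lemma~\ref{lem:equal} applies to $H$ with $a=k$ and $b=1$. Adding a disjoint $K_k$ to the resulting graph gives $\chi=\ch=k$.
\end{proof}

For $k=3$ the graph is planar, like that of~\cite{GX}, since the white vertices in Figure~\ref{fig:H} lie on the outer face.

\section{Proof of Theorem~\ref{thm:ab}}\label{sec:ab}

We use a family of sets, each containing a quarter of the points of a ground set. A palette can be spread evenly over this family when every point receives equally many colors. We first show that this is impossible, even approximately, when the average number of colors per point is far from an integer. We then use this fact to save colors in a greedy coloring.

Let $d\ge2$, $n=2^d$ and $\Omega=\mathbb F_2^d$, with standard basis $e_1,\dots,e_d$. Write $\psi_y(x)=(-1)^{x\cdot y}$. These $n$ functions are orthogonal, so every $g:\Omega\to\mathbb R$ satisfies Parseval's identity
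\[
 \sum_y\widehat g(y)^2=n\sum_xg(x)^2,
 \qquad\text{where }\widehat g(y)=\sum_xg(x)\psi_y(x).
\]
For $1\le j\le d$ and $y\notin\{0,e_j\}$, the values of $\psi_y$ and $\psi_{e_j}$ split $\Omega$ into four sets of size $n/4$. We call all sets obtained in this way \emph{quarters}. There are fewer than $4dn$ of them.

The next proof combines an easy form of linearity testing (compare~\cite{BLR}) with the classical discrepancy bound for Hadamard matrices (see~\cite{AS}).

\begin{lemma}\label{lem:quarters}
Let $P$ be a set of $p$ colors, where $p/n$ is at distance at least $1/3$ from every integer, and let $0\le\tau<\sqrt n/(24d)$. If each quarter $Q$ is given a set $S_Q\subseteq P$ with $|S_Q|\ge p/4-\tau$, then $S_Q\cap S_R\ne\varnothing$ for some disjoint quarters $Q$ and $R$.
\end{lemma}

\begin{proof}
Suppose not. For a color $c$, the quarters $Q$ with $c\in S_Q$ then intersect pairwise. Hence for each $y\ne0$ we can choose a sign $\sigma_c(y)\in\{1,-1\}$ that equals the value of $\psi_y$ on every such quarter on which $\psi_y$ is constant.

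Consider the four quarters defined by $j$ and $y\notin\{0,e_j\}$. Their sets $S_Q$ are pairwise disjoint, and so cover all but at most $4\tau$ colors. On each of these quarters, $\psi_y$, $\psi_{e_j}$ and their product $\psi_{y+e_j}$ are constant. Therefore
\begin{equation}\label{eq:linear}
 \sigma_c(y+e_j)=\sigma_c(y)\sigma_c(e_j)
 \quad\text{for all but at most $4\tau$ colors $c$.}
\end{equation}
Moreover, $\sigma_c(y)$ takes each sign for at least $p/2-2\tau$ colors, so $|\sum_c\sigma_c(y)|\le4\tau$. As $d\ge2$, this last bound holds for every $y\ne0$.

Let $x_c\in\Omega$ be the point with $\psi_{e_j}(x_c)=\sigma_c(e_j)$ for all $j$. Any $y\ne0$ is a sum of at most $d$ distinct basis vectors. Adding them one at a time and using~\eqref{eq:linear}, we get $\sigma_c(y)=\psi_y(x_c)$ for all but at most $4(d-1)\tau$ colors. Hence
\[
 \Bigl|\sum_c\psi_y(x_c)\Bigr|\le4\tau+8(d-1)\tau\le8d\tau<\frac{\sqrt n}3 .
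\]
Put $g(x)=|\{c:x_c=x\}|-p/n$. Then $\widehat g(0)=0$, and $\widehat g(y)=\sum_c\psi_y(x_c)$ for $y\ne0$, so $\sum_y\widehat g(y)^2<n^2/9$. But $|g(x)|\ge1/3$ for every $x$, which contradicts Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Note that $q\ge2b\ge2$. Choose $n=2^d$ with $2^{20}q^5\le n<2^{21}q^5$. Then $25\le d<16q$. Since $d\le5\cdot2^{d/10}$ for $d\ge25$, we have
\begin{equation}\label{eq:n}
 \sqrt n=n^{2/5}n^{1/10}\ge2^8q^2\cdot d/5>48dq^2.
\end{equation}
Let $w=2^{10}q^3m+\lceil m/2\rceil$. Let $h$ and $p$ be the largest integers congruent to $a$ modulo $b$ such that $mh+t\le wn/4$ and $mp+t\le wn$, and let $N$ be the least integer with $bmN>wn$. As $b+t/m<q$,
\[
 \frac{wn}{4m}-q<h\le\frac{wn}{4m},\qquad \frac{wn}m-q<p\le\frac{wn}m .
\]
The fractional part of $w/m$ lies in $[1/2,2/3]$ and $q/n<1/6$, so $p/n$ is at distance at least $1/3$ from every integer. We also have
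\begin{equation}\label{eq:sizes}
 2^7q^3n<h\le p<2^{11}q^3n<a,\qquad h>p/4-q,\qquad 4h<bN\le p+q.
\end{equation}
The last inequality holds because $bN\le wn/m+b<p+t/m+2b<p+q+1$.

We define a graph $J$ on $N$ vertices, each labeled by a subset of $\Omega$. Every quarter labels $\lceil q^2/b\rceil$ vertices, called \emph{small}. There are fewer than $(2q^2/b)\cdot4dn<2^7q^3n/b<h/b<N/4$ small vertices. The remaining vertices are labeled $\Omega$ and called \emph{large}. Two distinct vertices are adjacent if their labels intersect. Let $f=h$ on small vertices and $f=p$ on large vertices.

Give each vertex with label $Q$ the list $Q\times\{1,\dots,w\}$, which has at least $mf(v)+t$ colors. Every color is available only on a clique, and there are $wn<bmN$ colors. So $J$ is not $(mf+t:bm)$-choosable. By Lemma~\ref{lem:equal}, it remains to prove that $J$ is $(f:b)$-choosable.

Replace each vertex by $b$ vertices with the same label and the same value of $f$, defining adjacency as before. It suffices to color this new graph, with one color per vertex, from arbitrary lists $L$ of sizes $f$. By~\eqref{eq:sizes} it has at most $p+q$ vertices, of which fewer than $h$ are small and more than $3h\ge q$ are large. Fix large vertices $z_1,\dots,z_q$. In a partial coloring, define the \emph{gain} of $z_i$ to be the number of colored vertices minus the number of colors of $L(z_i)$ in use. Gains start at zero and never decrease as the coloring is extended.

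We first perform $q^2$ rounds, $q$ for each $z_i$. Each round introduces one new color and colors at most one vertex with any given label. So at the start of a round for $z_i$, every quarter $Q$ still labels an uncolored vertex $v_Q$, and the set $S_Q$ of unused colors in $L(v_Q)$ satisfies
\[
 |S_Q|\ge h-q^2\ge p/4-2q^2.
\]
If some $S_Q$ contains a color outside $L(z_i)$, give that color to $v_Q$. Otherwise, by~\eqref{eq:n}, Lemma~\ref{lem:quarters} applies with $P=L(z_i)$ and $\tau=2q^2$. It yields nonadjacent vertices $v_Q,v_R$ with a common unused color, which we give to both. In either case the gain of $z_i$ increases by one. After all rounds, every $z_i$ has gain at least $q$.

Now color the remaining vertices one at a time, each with a color not yet in use: first the small vertices, then the large vertices other than $z_1,\dots,z_q$, and finally $z_1,\dots,z_q$. A small vertex is preceded by fewer than $h$ vertices, and a vertex of the second kind by fewer than $p$. Each $z_i$ is preceded by fewer than $p+q$ vertices and has gain at least $q$, so fewer than $p$ colors of its list are in use. A color is therefore available at every step.
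\end{proof}

\section*{Declaration of AI usage}

This note, including its proofs, was produced by Claude, an AI system. The proofs use no computer calculation and have not been independently verified.

\end{document}
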